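\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{tve}{Proposition}[section]

\title{\bf Irreducible representations of the quantum Zhukovsky--Volterra top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible representations of the five-parameter quantisation of the Zhukovsky--Volterra top found by Mikhailov and Skrypnyk, assuming that the associated point of an elliptic curve has infinite order. All of them act on even theta functions. In each dimension they form a punctured rational curve, together with up to three extra lines at special parameter values. We give exact criteria for irreducibility and isomorphism, and reduce the spectral problem for the Hamiltonian to Bethe equations. We also show that the general algebra is defined by the reflection equation with Baxter's $R$-matrix and has the PBW property in all degrees.
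\end{abstract}

\section{Introduction}

The Zhukovsky--Volterra top is the Euler top placed in a constant external field. For non-commuting components of the spin its equations read
\[
\dot S_\g=g_\g:=(j_\a-j_\b)\{S_\a,S_\b\}+2(k_\a S_\b-k_\b S_\a).
\]
Here $\{x,y\}=xy+yx$, and $(\a,\b,\g)$ always denotes a cyclic permutation of $(1,2,3)$.

Mikhailov and Skrypnyk \cite{MS} applied the method of quantisation ideals \cite{Mi} to this system. They obtained the algebra $U$ with generators $S_0,\dots,S_3$ and relations
\begin{equation}\label{rel}
J_\g[S_\a,S_\b]+hf_\g=0,\qquad [S_\g,S_0]+hg_\g=0,
\end{equation}
where $h,A,B,C,D$ are parameters and
\begin{gather*}
f_\g=(C+Dj_\g)\{S_0,S_\g\}+2(A+Bj_\g)S_\g+2Dk_\g S_0+2Bk_\g,\\
J_\g=1+h^2j_\g\bigl(C+(j_\a+j_\b)D\bigr).
\end{gather*}
For $h=-i\hbar$ the element $S_0$ is the Hamiltonian. In \cite{MS} normal ordering is checked up to degree three, while the representation theory of $U$ and the spectrum of $S_0$ are posed as open problems. Recently Mostovskii and Zotov \cite{MZ} represented a specialisation of $U$ by elliptic difference operators. They remark that they know no $R$-matrix quantisation giving the general algebra.

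Throughout the paper we assume that
\begin{equation}\label{ass}
J_\a\ne0,\qquad J_\a\ne J_\b,\qquad J_\a\neq J_\b+J_\g,\qquad (k_1,k_2,k_3,AD-BC)\neq0 .
\end{equation}
The last condition only excludes the Sklyanin algebra \cite{Sk82}, with $S_0$ shifted by a constant. Its irreducible representations were constructed in \cite{Sk83} and, at points of infinite order, classified in \cite{SSt}.

We attach to $U$ an elliptic curve and a point $\eta$ on it. Our main result, Theorem \ref{main}, lists all finite-dimensional irreducible $U$-modules without repetition when $\eta$ has infinite order. The tool is a $2\times2$ matrix $L(t)$ for which (\ref{rel}) says exactly that $L(-t)L(t)$ is scalar. The same matrix answers the question of \cite{MZ} (Theorem \ref{RE}) and gives the PBW property in all degrees (Theorem \ref{PBW}).

Section 2 introduces $L(t)$ and realises it by difference operators. Section 3 contains the classification, the spectral problem and a comparison with earlier work. Section 4 lists what remains open.

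\section{The quantum algebra and its Lax matrix}

We use the following notation. Let $\Lambda=\bbZ+\tau\bbZ$, and let $\equiv$ mean equality modulo $\Lambda$. For $\mu=0,\dots,3$ let $\vt_\mu=\theta_{\mu+1}(\cdot|\tau)$ be the Jacobi theta functions, with zeros at the half-periods
\[
\omega_0=0,\quad \omega_1=\tfrac12,\quad \omega_2=\tfrac{1+\tau}2,\quad \omega_3=\tfrac\tau2 .
\]
We write $\theta=\vt_0$ and $\theta(x\pm y)=\theta(x+y)\theta(x-y)$. The $\sigma_\mu$ are the Pauli matrices, with $\sigma_0=1$. Define a column and a row by
\[
\vp(x)=\begin{pmatrix}\vp_1(x)\\ \vp_2(x)\end{pmatrix}=\begin{pmatrix}\theta_3(x|\tau/2)\\ \theta_4(x|\tau/2)\end{pmatrix},\qquad \vp^*(x)=\tfrac12\bigl(\vp_2(x),-\vp_1(x)\bigr).
\]
The vector $\vp$ is even and nowhere zero. It satisfies $\vp(x+\frac12)=\sigma_1\vp(x)$ and $\vp(x+\frac\tau2)=e^{-\pi i\tau/2-2\pi ix}\sigma_3\vp(x)$. The classical addition formulas take the form
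\begin{equation}\label{add}
\vp^*(x)\sigma_\mu\vp(y)=e_\mu\vt_\mu(x+y)\vt_\mu(y-x),\qquad (e_\mu)=(-1,-1,-i,1).
\end{equation}
In particular $\vp^*(x)\vp(y)=\theta(x\pm y)$.

Let $\Theta_n$ be the space of homogeneous polynomials of degree $n-1$ in $\vp_1,\vp_2$, with $\Theta_0=0$. It has dimension $n$. It consists of the even entire functions with $f(z+1)=f(z)$ and $f(z+\tau)=e^{-(n-1)(2\pi i\tau+4\pi iz)}f(z)$.

\subsection{The spectral curve}

Put $p_\a(\lambda)=\lambda-j_\a$ and $p_0(\lambda)=C+D\lambda$. Since
\begin{equation}\label{Jdiff}
J_\a-J_\b=h^2(j_\a-j_\b)(C+Dj_\g),
\end{equation}
the four $p_\mu$ have distinct zeros in $\mathbb P^1$. A prime will denote the substitution $\lambda\to\lambda'$. Set $\Delta=\lambda'-\lambda$ and $b_{\mu\nu}=p'_\mu p_\nu+p'_\nu p_\mu$.

\begin{lem}
The equation
\begin{equation}\label{curve}
J_\g\Delta^2=h^2b_{\a\b}b_{0\g}
\end{equation}
does not depend on $\g$. It defines a smooth curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ of genus one.
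\end{lem}

{\it Proof.} We have
\[
b_{\a\b}b_{0\g}-b_{\b\g}b_{0\a}=(p'_\g p_\a-p'_\a p_\g)(p'_\b p_0-p'_0p_\b)=\Delta^2(j_\g-j_\a)(C+Dj_\b),
\]
so the first claim follows from (\ref{Jdiff}).

In the plane $(1:\lambda+\lambda':\lambda\lambda')$, equation (\ref{curve}) defines a conic. It meets the conic $\Delta^2=0$ at the four points $p_\mu=p'_\mu=0$. The only singular conics through these points are $b_{\a\b}b_{0\g}=0$, so our conic is smooth because all $J_\g\ne0$. The curve $\Gamma$ is its double cover branched at the four points. \hfill$\Box$

\medskip
Identify $\Gamma$ with $\bbC/\Lambda$ so that the exchange $\lambda\leftrightarrow\lambda'$ is $t\mapsto-t$ and $p_\mu(\lambda(\omega_\mu))=0$. The function $\lambda(t)$ has degree two, so
\[
\lambda(t)=\lambda(\eta-t)
\]
for some $\eta\in\bbC$, which we fix. We have $2\eta\notin\Lambda$, because $\lambda'\ne\lambda$ and the values $\lambda(\omega_\mu)$ are distinct.

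Write $\lambda(t)$ as a ratio of two theta functions with the multipliers of $\theta(t)\theta(t-\eta)$, and call the denominator $\ell(t)$. Then $\ell\, p_\mu(\lambda)$ is a non-zero multiple of $\vt_\mu(t)\vt_\mu(t-\eta)$.

On $\Gamma$ the form $\Delta$ has simple zeros at the four $\omega_\mu$. By (\ref{curve}), $b_{0\g}$ has double zeros at $\omega_0$ and $\omega_\g$. Comparing divisors, we can choose non-zero constants $c_\mu$ such that
\begin{equation}\label{cmu}
\frac{h\,b_{0\g}}{\Delta}=i\,\frac{c_\a c_\b}{c_0c_\g}\,\frac{\vt_0(t)\vt_\g(t)}{\vt_\a(t)\vt_\b(t)},\qquad \g=1,2,3.
\end{equation}

{\it Remark 1.} Fix distinct $j_\a$ and $C,D$ with $C+Dj_\a\ne0$. Then $\eta$ has infinite order for all but countably many $h$. Indeed, the condition $N\eta\equiv0$ is algebraic in $h$, so it suffices to see that it fails for small $h\ne0$. In the coordinates $\lambda$ and $x=\Delta/h$, the curve $\Gamma$ tends to the smooth curve $x^2=4p_0p_1p_2p_3$ as $h\to0$. Thus $\eta$ tends to zero while remaining non-zero.

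\subsection{The Lax matrix and the Casimir elements}

Let $Y_\a=p_\a S_\a-k_\a$ and $Y_0=p_0S_0+A+B\lambda$. Define
\begin{equation}\label{L}
L(t)=\ell(t)\sum_\mu\frac{c_\mu Y_\mu(\lambda(t))}{\vt_\mu(t)}\,\sigma_\mu
=\sum_\mu\Bigl(d_\mu\vt_\mu(t-\eta)S_\mu+\frac{\chi_\mu(t)}{\vt_\mu(t)}\Bigr)\sigma_\mu .
\end{equation}
Here the $d_\mu$ are non-zero constants, $\chi_\a=-c_\a k_\a\ell$ and $\chi_0=c_0(A+B\lambda)\ell$. This matrix is quasi-periodic:
\begin{equation}\label{qp}
L(t+1)=-\sigma_1L(t)\sigma_1,\qquad L(t+\tau)=-e^{-\pi i\tau-2\pi i(t-\eta)}\sigma_3L(t)\sigma_3 .
\end{equation}
Its poles are simple and have numerical residues. We encode them by
\[
\rho_\mu=\chi_\mu(\omega_\mu)/\varepsilon_\mu,\qquad (\varepsilon_\mu)=\bigl(-1,\ 1,\ e^{\pi i(\eta-\tau/2)},\ -e^{\pi i(\eta-\tau/2)}\bigr).
\]
Then $\rho_\a=0$ if and only if $k_\a=0$, and $\rho_0=0$ if and only if $AD=BC$. By (\ref{ass}), $\rho\ne0$.

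\begin{tve}\label{unit}
Relations (\ref{rel}) hold if and only if $L(-t)L(t)$ is a multiple of the identity matrix for all $t$.
\end{tve}

{\it Proof.} Expanding in the free algebra gives
\[
2(Y'_\a Y_\b-Y'_\b Y_\a)=b_{\a\b}[S_\a,S_\b]+\Delta g_\g,\qquad
2(Y'_\g Y_0-Y'_0Y_\g)=b_{0\g}[S_\g,S_0]+\Delta f_\g .
\]
Put $w_\mu=c_\mu/\vt_\mu(t)$. The coefficient of $\sigma_\g$ in $L(-t)L(t)$ is $\ell(t)\ell(-t)$ times
\[
w_0w_\g(Y'_\g Y_0-Y'_0Y_\g)+iw_\a w_\b(Y'_\a Y_\b-Y'_\b Y_\a).
\]
By (\ref{cmu}) and (\ref{curve}) this expression equals
\[
\frac{w_0w_\g}2\Bigl(b_{0\g}\bigl([S_\g,S_0]+hg_\g\bigr)+\frac\Delta h\bigl(J_\g[S_\a,S_\b]+hf_\g\bigr)\Bigr).
\]
The ratio $b_{0\g}/\Delta$ is not constant, which proves the claim. \hfill$\Box$

\medskip
Thus $L(-t)L(t)=F(t)$, where $F(t)=\sum_\mu L^\mu(-t)L^\mu(t)\in U$ and $L^\mu$ is the coefficient of $\sigma_\mu$. Since $L^\mu(t)$ commutes with $L^\mu(-t)$, the function $F$ is even. Computing $L(t)L(-t)L(t)$ in two ways shows that $F(t)$ is central.

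Let $F_0$ be the scalar function obtained from $F$ by setting all $S_\mu=0$. Then $F-F_0$ has the multipliers of $\Theta_2$ and at most simple poles at the half-periods. Being even, it is entire. Hence
\[
F(t)=F_0(t)+Z_1\vp_1(t)+Z_2\vp_2(t)
\]
with central elements $Z_1,Z_2$.

Assigning numerical values to $Z_1,Z_2$ turns $F$ into a scalar function, which we call a {\it character}. We denote the corresponding quotient of $U$ by $U_F$. For a character, $G(t)=\theta(2t)^2F(t)$ is a non-zero element of $\Theta_6$. It is therefore a constant times a product of five factors $\theta(t\pm t_i)$.

\subsection{Realisation by difference operators}

On $\bbC^2$-valued functions of $z$ define
\begin{equation}\label{T}
(T(u,v)f)(z)=\frac1{\theta(2z)}\sum_\pm\pm\,\vp\bigl(z\pm\tfrac u2\bigr)\,\vp^*\bigl(z\pm\tfrac{\eta-v}2\bigr)f\bigl(z\pm\tfrac\eta2\bigr).
\end{equation}
This is Sklyanin's $L$-operator in its known factorised form, see \cite{KZ,CDS}. It commutes with the reflection $z\to-z$. The properties of $\vp$ give
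\begin{equation}\label{Tqp}
\begin{gathered}
T(u+1,v+1)=-\sigma_1T(u,v)\sigma_1,\\
T(u+\tau,v+\tau)=-e^{-\pi i(\tau+u+v-\eta)}\sigma_3T(u,v)\sigma_3 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{Tinv}
T(-v,-u)T(u,v)=-\theta(u)\theta(v).
\end{equation}
Indeed, the terms of this product with shift $\pm\eta$ contain the factor $\vp^*(x)\vp(x)=0$. The two remaining terms give
\[
-\frac{\theta(u)}{\theta(2z)}\Bigl(\vp(z-\tfrac v2)\vp^*(z+\tfrac v2)-\vp(z+\tfrac v2)\vp^*(z-\tfrac v2)\Bigr),
\]
and the matrix in brackets is the scalar $\theta(2z)\theta(v)$.

For $\nu\in\bbC^4$ put
\[
K(t)=\sum_\mu\frac{\nu_\mu\sigma_\mu}{\vt_\mu(t)},\qquad
\kappa(t)=\theta(2t)^2K(-t)K(t)=\theta(2t)^2\Bigl(-\frac{\nu_0^2}{\vt_0(t)^2}+\sum_{\a}\frac{\nu_\a^2}{\vt_\a(t)^2}\Bigr).
\]
The function $\kappa$ is even and entire.

\begin{tve}\label{real}
Suppose that
\begin{equation}\label{match}
\nu_\mu\vt_\mu(u)\vt_\mu(v)=\rho_\mu,\qquad\mu=0,\dots,3.
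\end{equation}
Then the formula
\begin{equation}\label{dress}
L(t)=T(t+u,t+v)\,K(t)\,T(t-v,t-u)
\end{equation}
defines a representation of $U$ by difference operators. Its character is given by
\begin{equation}\label{G}
G(t)=\theta(t\pm u)\,\theta(t\pm v)\,\kappa(t).
\end{equation}
\end{tve}

{\it Proof.} By (\ref{Tqp}), the right-hand side of (\ref{dress}) satisfies (\ref{qp}). Its poles in $t$ come from $K$. For $\omega=\omega_\mu$, use (\ref{Tqp}) to shift both arguments of the last factor by $-2\omega$, and then apply (\ref{Tinv}). This gives
\[
T(\omega+u,\omega+v)\,\sigma_\mu\,T(\omega-v,\omega-u)=\varepsilon_\mu\vt_\mu(u)\vt_\mu(v)\,\sigma_\mu .
\]
By (\ref{match}), subtracting $\sum\chi_\mu\sigma_\mu/\vt_\mu$ leaves an entire solution of (\ref{qp}). Such a solution has the form $\sum d_\mu\vt_\mu(t-\eta)S_\mu\sigma_\mu$, with operators $S_\mu$ independent of $t$.

Applying (\ref{Tinv}) twice gives $L(-t)L(t)=\theta(t\pm u)\theta(t\pm v)K(-t)K(t)$, which is scalar. Proposition \ref{unit} completes the proof. \hfill$\Box$

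\medskip
We call this representation the {\it realisation} $(u,v,\nu)$. The coefficient of $e^{\pm\eta\partial_z}$ in (\ref{dress}) is the rank one matrix
\begin{equation}\label{top}
\frac{P(\pm z)}{\theta(2z)\theta(2z\pm\eta)}\;\vp\bigl(z\pm\tfrac{t+u}2\bigr)\,\vp^*\bigl(z\pm\eta\mp\tfrac{t-u}2\bigr).
\end{equation}
Here, by (\ref{add}),
\begin{equation}\label{P}
P(z)=\vp^*\bigl(z+\tfrac{\eta-v-t}2\bigr)K(t)\,\vp\bigl(z+\tfrac{\eta-v+t}2\bigr)=\sum_\mu e_\mu\nu_\mu\vt_\mu(2z+\eta-v).
\end{equation}
This function is independent of $t$ and is not identically zero.

Let $U_m\subset U$ denote the elements of degree at most $m$. An element $X\in U_1$ acts as
\[
X^+(z)e^{\eta\partial_z}+X^0(z)+X^+(-z)e^{-\eta\partial_z},\qquad X^+(z)=\frac{P(z)\bar X(z)}{\theta(2z)\theta(2z+\eta)} .
\]
We call $\bar X$ the {\it symbol} of $X$. By (\ref{add}) and (\ref{top}),
\[
\bar S_\mu(z)=\frac{e_\mu}{2d_\mu}\vt_\mu(2z+u+\eta).
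\]
So the symbols fill a complete space of theta functions of order four.

\begin{lem}\label{char}
Let $F$ be a character such that $\theta(t\pm u)\theta(t\pm v)$ divides $G$, where $u$ is not a half-period. Then $F$ is the character of a realisation $(u,v,\nu)$. If $v$ is not a half-period, $\nu$ is unique. If $v\equiv\omega_\mu$, it is unique up to the sign of $\nu_\mu$.
\end{lem}

{\it Proof.} The difference of two characters lies in $\Theta_2$. If $v$ is not a half-period, (\ref{match}) determines $\nu$. The difference between $F$ and the character of $(u,v,\nu)$ then has four zeros, so it vanishes.

If $v\equiv\omega_\mu$, then $G(\omega_\mu)=0$ forces $\rho_\mu=0$, and (\ref{match}) leaves $\nu_\mu$ free. The difference is now a multiple of $\theta(t\pm u)$. The contribution of $\nu_\mu$ to the character is a non-zero constant times $\nu_\mu^2\,\theta(t\pm u)$. So exactly one value of $\nu_\mu^2$ makes the difference vanish. \hfill$\Box$

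\medskip
In particular, if $F(u)=0$ and $u$ is not a half-period, then $F$ has a realisation with this value of $u$.

\subsection{The PBW property}

Let $\cS$ be the graded algebra defined by the quadratic parts of (\ref{rel}). After rescaling the generators, it is the Sklyanin algebra with structure constants $(J_\b-J_\a)/J_\g\notin\{0,\pm1\}$. By \cite{SS}, it is a Noetherian domain with Hilbert series $(1-s)^{-4}$. It also has central quadratic elements $\Omega_1,\Omega_2$ that form a regular sequence. Hence $\cB=\cS/(\Omega_1,\Omega_2)$ has $\dim\cB_m=4m$ for $m\ge1$.

\begin{teo}\label{PBW}
We have $\operatorname{gr}U=\cS$, so $U$ is a Noetherian domain. An element of $U$ that vanishes in all realisations is zero.

For fixed $j_\a,C,D$ as in Remark 1 and all but countably many $h$, the monomials $S_0^{n_0}S_1^{n_1}S_2^{n_2}S_3^{n_3}$ form a basis of $U$.
\end{teo}

{\it Proof.} Fix a realisation. Taking leading coefficients gives a homomorphism on $\cS$ that sends $X_1\cdots X_m$ to
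\[
\bar X_1(z)\bar X_2(z+\eta)\cdots\bar X_m(z+(m-1)\eta).
\]
Products of complete linear systems of degree at least three on an elliptic curve are complete \cite{Mu}. So the image in degree $m$ is a complete space of theta functions of order $4m$.

The image $f$ of $\Omega_i$ satisfies $f(z)\bar X(z+2\eta)=\bar X(z)f(z+\eta)$ for every symbol $\bar X$. Symbols separate points and $2\eta\not\equiv0$, so $f=0$. By dimension, the homomorphism identifies $\cB$ with its image.

The quadratic parts of $Z_1,Z_2$ map to zero, because $Z_1,Z_2$ act by scalars. These quadratic parts are linearly independent. Indeed, the quadratic part of $F$ is $\sum d_\mu^2\vt_\mu(t-\eta)\vt_\mu(-t-\eta)S_\mu^2$, the $S_\mu^2$ are independent in $\cS$, and the four coefficient functions are not all proportional. Hence the quadratic parts of $Z_1,Z_2$ span the same space as $\Omega_1,\Omega_2$.

Lift a homogeneous basis of $\cB$ to elements $x_i\in U$. The products $x_iZ_1^pZ_2^q$ of degree at most $m$ span $U_m$, and their number is $\dim\cS_{\le m}$. Suppose that $\sum x_iq_i(Z_1,Z_2)$ vanishes in all realisations, where the $q_i$ are polynomials. In each realisation the $x_i$ are linearly independent, as their leading coefficients show. So every $q_i$ vanishes at all realised characters. By Lemma \ref{char} these include infinitely many lines $F(u)=0$, and hence $q_i=0$. This proves the first two statements.

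For fixed $m$, the ordered monomials span $\cS_m$ exactly when a certain matrix, polynomial in $h$, has full rank. This holds at $h=0$, and hence for all but finitely many $h$. For such $h$ satisfying (\ref{ass}) they form a basis of $\cS_m$, by dimension. Since $\operatorname{gr}U=\cS$, the last statement follows. \hfill$\Box$

\subsection{The reflection equation}

Let
\[
R(t)=\sum_\mu r_\mu(t)\,\sigma_\mu\otimes\sigma_\mu,\qquad r_\mu(t)=\frac{\vt_\mu(t-\eta/2)}{\vt_\mu(-\eta/2)},
\]
be Baxter's $R$-matrix. The matrix $R(0)$ is twice the permutation operator.

\begin{teo}\label{RE}
For the matrix (\ref{L}), relations (\ref{rel}) are equivalent to
\begin{equation}\label{re}
R(t-s)L_1(t)R(t+s)L_2(s)=L_2(s)R(t+s)L_1(t)R(t-s).
\end{equation}
\end{teo}

{\it Proof.} Put $X=L(t)L(-t)$ and $\tilde X=L(-t)L(t)$. At $s=-t$, equation (\ref{re}) becomes $R(2t)X_1=\tilde X_2R(2t)$. The coefficients of $\sigma_\g\otimes1$ and $1\otimes\sigma_\g$ give
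\[
r_0X^\g=r_\g\tilde X^\g,\qquad r_\g X^\g=r_0\tilde X^\g ,
\]
where $r_\mu=r_\mu(2t)$. Since $r_0^2\ne r_\g^2$, the matrix $X$ is scalar, and Proposition \ref{unit} gives (\ref{rel}).

For the converse we use three published facts.
\begin{enumerate}
\item For any $g$, the matrix
\[
W(t)=\sum_\mu i^{\delta_{\mu2}}\vt_\mu(t-\tfrac\eta2)\,\sigma_\mu\,\frac{\vt_\mu(g+2z)e^{-\eta\partial_z/2}-\vt_\mu(g-2z)e^{\eta\partial_z/2}}{\theta(2z)}
\]
satisfies $R(t-s)W_1(t)W_2(s)=W_2(s)W_1(t)R(t-s)$ \cite{Sk83,CDS}.
\item The matrix $K(t)$ satisfies (\ref{re}). It is the general boundary matrix of the eight-vertex model \cite{IK,dVG}.
\item If $W$ satisfies the exchange relation in item 1 and a numerical matrix $K$ satisfies (\ref{re}), then $W(t)K(t)W(-t)^{-1}$ satisfies (\ref{re}) \cite{Sk88}.
\end{enumerate}
By (\ref{add}),
\[
T(t+u,t+v)=-\tfrac12\sigma_3W\bigl(t+\tfrac{u+v}2\bigr)\sigma_3,\qquad g=\tfrac{v-u-\eta}2 .
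\]
This matrix also satisfies the exchange relation, since $R$ commutes with $\sigma_3\otimes\sigma_3$. By (\ref{Tinv}), $T(t-v,t-u)$ is a scalar multiple of $T(-t+u,-t+v)^{-1}$. Hence (\ref{re}) holds in every realisation, and therefore in $U$ by Theorem \ref{PBW}. \hfill$\Box$

\section{Finite-dimensional representations}

From now on $\eta$ has infinite order in $\bbC/\Lambda$.

\subsection{Modules of theta functions}

\begin{lem}\label{theta}
Let $v=u+n\eta$ with $n\ge1$. The realisation $(u,v,\nu)$ preserves $\Theta_n$; denote this module by $V_n(u,\nu)$. On $\bbC^2\otimes\Theta_n$ we have
\begin{equation}\label{div}
\operatorname{div}\det L=n\operatorname{div}F+[-u]+[v]-[u]-[-v].
\end{equation}
If $t\in\{-u,v\}$ is not a half-period, then $\dim\ker L(t)>n$.
\end{lem}

{\it Proof.} Let $f\in\bbC^2\otimes\Theta_n$. In $T(x,x+n\eta)f$, both terms of (\ref{T}) have the multipliers of $\Theta_n$. The sum in the numerator is odd with the multipliers of $\Theta_{n+2}$, so it vanishes at the zeros of $\theta(2z)$. Thus $T(x,x+n\eta)$ preserves $\bbC^2\otimes\Theta_n$. Both operator factors in (\ref{dress}) have this form.

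By (\ref{T}), the image of $T(0,n\eta)$ lies in $\vp\,\Theta_{n-1}$, so its kernel has dimension at least $n+1$. This operator is a factor of $L(-u)$ and of $L(v)$, which proves the last claim.

Also, $T(-n\eta,0)$ annihilates $\vp\,\Theta_{n-1}$. The function $\det T(x,x+n\eta)$ is a theta function of order $2n$ in $x$, and it is non-zero by (\ref{Tinv}). Its divisor is therefore $(n+1)[0]+(n-1)[-n\eta]$. Together with $\det K(t)=-\kappa(t)/\theta(2t)^2$ and (\ref{G}), this gives (\ref{div}). \hfill$\Box$

\subsection{Identification of an irreducible module}

Let $V$ be an irreducible $U$-module of finite dimension $n$. By Schur's lemma it has a character $F$. The matrix $L(t)$ acts on the $2n$-dimensional space $\bbC^2\otimes V$.

\begin{lem}\label{excess}
There is a point $u$, not a half-period, with $\dim\ker L(-u)>n$.
\end{lem}

{\it Proof.} The function $\det L(t)$ is non-zero because $F\ne0$. By (\ref{qp}) it has the multipliers of $\theta(t-\eta)^{2n}$, so its divisor sums to $2n\eta$. Since $4n\eta\not\equiv0$, this divisor is not symmetric under $t\to-t$. Choose $t_0$ such that $\det L$ has different orders at $t_0$ and $-t_0$. Then $t_0$ is not a half-period.

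Let $m$ be the order of $F$ at $t_0$, and let $m_1,\dots,m_{2n}$ be the exponents in the Smith form of $L$ at $t_0$. Since $L(-t)=F(t)L(t)^{-1}$, the exponents at $-t_0$ are $m-m_i$. In particular $0\le m_i\le m$ and $m>0$.

The kernels at $t_0$ and $-t_0$ have dimensions $\#\{m_i>0\}$ and $\#\{m_i<m\}$. If both were at most $n$, then $n$ exponents would equal $0$ and the other $n$ would equal $m$. The two orders would then coincide, a contradiction. \hfill$\Box$

\begin{tve}\label{key}
If $u$ is not a half-period and $\dim\ker L(-u)>n$, then $V\cong V_n(u,\nu)$ for exactly one solution $\nu$ of (\ref{match}) with $v=u+n\eta$.
\end{tve}

{\it Proof.} We work with the right module $V^*$. Let $\cK$ be the space of rows with entries in $V^*$ that are annihilated by right multiplication by $L(-u)$. Then $\dim\cK>n$, and $F(u)=0$.

\medskip
{\it Step 1: an infinite-dimensional module mapping onto $V^*$.}
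By Lemma \ref{char}, $F$ has a realisation with first parameter $u$. Put $z_l=z_0+l\eta$ for $l\in\bbZ$. Choose $z_0$ so that $2z_0\notin\Lambda+\eta\bbZ$ and all $P(\pm z_l)\ne0$, for this realisation and for the at most two further realisations of $F$ used in Step 5.

The evaluations $\delta_l$ at the points $z_l$ form a basis of a right $U_F$-module $M$, with
\[
\delta_lX=X^+(z_l)\delta_{l+1}+X^0(z_l)\delta_l+X^+(-z_l)\delta_{l-1},\qquad X\in U_1 .
\]
Formula (\ref{top}) gives the following rule.

\begin{itemize}
\item[(E)] Let $w=\sum_{l=i}^j\psi_l\otimes\delta_l$ be a row with entries in $M$, where $\psi_i,\psi_j\neq0$. The coefficients of $\delta_{j+1}$ and $\delta_{i-1}$ in $wL(t)$ are the numbers
\[
\psi_j\,\vp\bigl(z_j+\tfrac{t+u}2\bigr),\qquad \psi_i\,\vp\bigl(z_i-\tfrac{t+u}2\bigr),
\]
each multiplied by a row that is holomorphic in $t$ and nowhere zero.
\end{itemize}

Both terms of $T(0,\cdot)$ have the left factor $\vp(z)$. Therefore
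\begin{equation}\label{kill}
(\vp^*(z_l)\otimes\delta_l)\,L(-u)=0 .
\end{equation}
Let $x_1,x_2\in U_1$ be the entries of $\vp^*(z_0)L(-u)$. We claim that
\begin{equation}\label{M}
M\cong U_F/(x_1U_F+x_2U_F).
\end{equation}

By (\ref{kill}), $\delta_0x_1=\delta_0x_2=0$. A symbol can vanish at either of the points $\pm z_l$ without vanishing at the other. It follows that $\delta_0U_m$ is the span of $\delta_{-m},\dots,\delta_m$, of dimension $2m+1$.

On the other hand, the proof of Theorem \ref{PBW} shows that $\operatorname{gr}U_F$ is a quotient of $\cB$. By (\ref{top}), $\bar x_1$ and $\bar x_2$ are $\theta(z_0\pm z)$ times two theta functions of order two with no common zero. For $m\geq2$ the spaces $\bar x_1\cB_{m-1}$ and $\bar x_2\cB_{m-1}$ have dimension $4m-4$, and they meet in dimension $4m-6$. So their sum has codimension two in $\cB_m$, and the same is true for $m=1$. Hence the image of $U_m$ in the right-hand side of (\ref{M}) has dimension at most $2m+1$. This proves (\ref{M}). In particular, $M$ does not depend on the realisation.

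By (\ref{M}), $\operatorname{Hom}(M,V^*)$ is the intersection of $\cK$ with the $n$-dimensional space $\vp^*(z_0)\otimes V^*$. Hence
\begin{equation}\label{hom}
\dim\operatorname{Hom}(M,V^*)\ge\dim\cK-n>0 .
\end{equation}
So $V^*\cong M/N$ for a submodule $N$ of codimension $n$.

\medskip
{\it Step 2: submodules of codimension $n$.}
Let $N\subset M$ be any submodule of codimension $n$. Take a non-zero $r\in N$ whose first and last indices $i\le j$ have the least possible difference. Choose $X\in U_1$ with $\bar X(-z_i)=0$ and $\bar X(z_j)\neq0$. Subtracting a multiple of $r$ from $rX$ gives a non-zero element of $N$ supported in $[i+1,j+1]$. By minimality, its extreme indices are exactly $i+1$ and $j+1$. In the same way we can shift the support to the left.

These shifted elements form a basis of $N$, so $j-i=n$. Thus $N$ has a basis $r_l$, $l\in\bbZ$, where $r_l$ has extreme indices $l$ and $l+n$. Moreover $N=r_0U$.

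Now choose $X\in U_1$ whose symbol vanishes at $z_n$ and $-z_0$, but not at $z_0,\dots,z_{n-1}$. It preserves the span of $\delta_0,\dots,\delta_n$. There it acts by a tridiagonal matrix with no zeros on one of the two side diagonals, so each eigenspace is a line. The vector $r_0X$ lies in $N$ and in this span, so $r_0$ is an eigenvector. Hence there are only finitely many submodules of codimension $n$.

By Schur's lemma, non-proportional maps $M\to V^*$ have different kernels. Together with (\ref{hom}) this gives
\begin{equation}\label{one}
\dim\operatorname{Hom}(M,V^*)=1,\qquad\dim\cK=n+1 .
\end{equation}

{\it Step 3: a second zero of $G$.}
Put $v=u+n\eta$ and $y_l=z_l+n\eta/2$. By (E), the coefficients of $\delta_{l+n+1}$ and $\delta_{l-1}$ in $(\psi\otimes r_l)L(t)$ are non-zero multiples of
\[
\psi\,\vp\bigl(y_l+\tfrac{t+v}2\bigr),\qquad \psi\,\vp\bigl(y_l-\tfrac{t+v}2\bigr).
\]
If both vanish, the result has the form $\psi'\otimes r_l$.

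Suppose first that $v$ is not a half-period. Then $(\vp^*(y_l)\otimes r_l)L(-v)=\psi\otimes r_l$ for some row $\psi$. Multiplying by $L(v)$ gives
\[
(\psi\otimes r_l)L(v)=F(v)\,\vp^*(y_l)\otimes r_l ,
\]
so $\psi\,\vp(y_l+v)=\psi\,\vp(y_l-v)=0$. The vectors $\vp(y_l\pm v)$ are independent, because $\theta(2y_l)\theta(2v)\ne0$. Hence $\psi=0$, and
\begin{equation}\label{second}
F(v)=0,\qquad(\vp^*(y_l)\otimes r_l)L(-v)=0 .
\end{equation}
In this case we put $\cN_0=L(-v)$ and $\epsilon=0$.

Suppose next that $v\equiv\omega_\mu$. Expand
\[
\cN(s):=L(s-v)\sigma_\mu=\frac\varrho s+\cN_0+s\cN_1+\cdots,
\]
where the number $\varrho$ is a non-zero multiple of $\rho_\mu$. By (\ref{qp}), $\cN(s)\cN(-s)=c(s)F(s-v)$ with a nowhere vanishing function $c$. So $\cN_0^2-2\varrho\cN_1$ acts on $M$ as a scalar.

As before, $(\vp^*(y_0)\otimes r_0)\cN_0=\psi\otimes r_0$. Apply $\cN_0^2-2\varrho\cN_1$ to $\vp^*(y_0)\otimes r_0$ and take the coefficients of $\delta_{n+1}$ and $\delta_{-1}$. We obtain
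\[
\psi\,\vp(y_0)\mp\varrho\,\vp^*(y_0)\frac{d\vp}{dy}(y_0)=0
\]
for both signs. Here $\vp^*(y_0)\frac{d\vp}{dy}(y_0)=-\theta(2y_0)\theta'(0)\ne0$. Hence $\varrho=0$ and $\psi=\epsilon\,\vp^*(y_0)$, where $\epsilon^2=c(0)F(v)$. In particular $\rho_\mu=0$ and $G(v)=0$.

In both cases $r=r_0$ solves
\begin{equation}\label{eig}
(\vp^*(y_0)\otimes r)\,\cN_0=\epsilon\,\vp^*(y_0)\otimes r .
\end{equation}
By (E), any non-zero solution $r\in M$ has extreme indices $0$ and $n$. It is an eigenvector of $X=\vp^*(y_0)\cN_0\xi$ for every column $\xi$. For generic $\xi$, formula (\ref{top}) shows that this $X$ is as in Step 2. So the solution of (\ref{eig}) is unique up to a factor. Consequently, {\it a submodule of codimension $n$ in the module (\ref{M}) is determined by its number $\epsilon$.}

\medskip
{\it Step 4: if $v\equiv-u$, then $u$ is a multiple zero of $F$.}
Let $N$ be the kernel of $M\to V^*$. By (\ref{kill}), the images of the $n+2$ rows $\vp^*(z_l)\otimes\delta_l$, $0\le l\le n+1$, lie in $\cK$. By (\ref{one}), some non-zero combination $w$ of these rows has entries in $N$. It satisfies $wL(-u)=0$.

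Differentiate $L(t)L(-t)=F(t)$ at $t=-u$, writing $\partial$ for $d/dt$. This gives
\[
w\,\partial L(-u)\,L(u)=\partial F(-u)\,w .
\]
By (\ref{qp}), $L(u)$ is a multiple of $\sigma L(-v)\sigma$, where $\sigma$ is one of the $\sigma_\mu$. So
\[
\partial F(-u)\,w\sigma=\Bigl(\sum_l\psi_l\otimes r_l\Bigr)L(-v)
\]
for some rows $\psi_l$. By (\ref{second}), we may drop every term in which $\psi_l$ is proportional to $\vp^*(y_l)$. If any term remains, then by (E) the extreme indices of the right-hand side differ by at least $n+2$. Those of $w$ differ by at most $n+1$. Hence no term remains, and $\partial F(-u)=0$.

\medskip
{\it Step 5: conclusion.}
Since $v\not\equiv u$, Steps 3 and 4 show that $\theta(t\pm u)\theta(t\pm v)$ divides $G$. By Lemma \ref{char}, $F$ has a realisation $(u,v,\nu)$. In this realisation, evaluation at the points $z_l$ maps $M$ onto $V_n(u,\nu)^*$. The kernel $N_\nu$ has codimension $n$.

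If $v$ is not a half-period, then $\nu$ is unique and both $N$ and $N_\nu$ have $\epsilon=0$. So $N=N_\nu$ and $V\cong V_n(u,\nu)$.

Let $v\equiv\omega_\mu$, and for a moment let the free constant $\nu_\mu$ vary. The vector $r_0\in N_\nu$ is the linear relation between $\delta_0,\dots,\delta_n$ on $\Theta_n$, so it does not depend on $\nu_\mu$. The operator (\ref{dress}) is linear in $\nu$. Hence the number $\epsilon$ of $N_\nu$ is an affine function of $\nu_\mu$. By (\ref{G}), its square $c(0)F(v)$ is a non-zero constant times $\nu_\mu^2$. So $\epsilon$ is a non-zero constant times $\nu_\mu$.

The two choices of sign in Lemma \ref{char} therefore give both square roots of $c(0)F(v)$, and one of them gives $N_\nu=N$. By (\ref{one}), $V$ determines $N$, hence $\epsilon$, hence $\nu_\mu$. \hfill$\Box$

\subsection{The classification}

We can now state the main result.

\begin{teo}\label{main}
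Assume (\ref{ass}), and let $\eta$ have infinite order. For $n\geq1$ consider the following modules $V_n(u,\nu)$.
\begin{enumerate}
\item[(a)] Neither $u$ nor $u+n\eta$ is a half-period, and
\[
\nu_\mu=\frac{\rho_\mu}{\vt_\mu(u)\vt_\mu(u+n\eta)},\qquad\mu=0,\dots,3 .
\]
\item[(b)] For each $\mu$ with $\rho_\mu=0$, take $u=\omega_\mu-n\eta$. The constant $\nu_\mu$ is arbitrary, and the other three constants are given by the formula in (a).
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item Every irreducible $U$-module of dimension $n$ is isomorphic to a module in this list.
\item A module in the list is irreducible if and only if
\begin{equation}\label{crit}
\kappa(u+l\eta)\ne0,\qquad l=1,\dots,n-1 .
\end{equation}
This condition removes finitely many points from each family, with $u$ taken modulo $\Lambda$.
\item Two distinct irreducible members $V_n(u,\nu)$ and $V_n(u',\nu')$ of the list are isomorphic if and only if both are of type (a) and either $u'\equiv u$ or $u'\equiv-u-n\eta$.
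\end{enumerate}
\end{teo}

Thus the irreducible modules of dimension $n$ are parametrised by a punctured projective line, together with one punctured affine line for each vanishing number among $k_1,k_2,k_3,AD-BC$.

\medskip
{\it Proof.} (1) This follows from Lemma \ref{excess} and Proposition \ref{key}. By (\ref{qp}), the hypothesis of that proposition depends only on $u$ modulo $\Lambda$.

(2) Put $v=u+n\eta$. Assume (\ref{crit}), and suppose that $V_n(u,\nu)$ is reducible. We have $\dim\ker L(-u)>n$, and the dimension of a kernel is subadditive along a composition series. So some composition factor, of dimension $l<n$, has $\dim\ker L(-u)>l$. By Proposition \ref{key} this factor is $V_l(u,\nu')$.

It has the same character as $V_n(u,\nu)$. By (\ref{G}), $u+l\eta$ is therefore a zero of $\theta(t\pm v)\kappa(t)$. In view of (\ref{crit}), this forces
\[
u+v\equiv-l\eta .
\]
Then $2v\equiv(n-l)\eta$, so $v$ is not a half-period, and $\dim\ker L(v)>n$.

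The same argument now gives a composition factor $V_m(-v,\nu'')$ with $0<m<n$. So $-v+m\eta$ is a zero of $\theta(t\pm u)\kappa(t)$. But $\kappa(-v+m\eta)=\kappa(u+(n-m)\eta)\ne0$, and $-v+m\eta\not\equiv-u$. Hence $u+v\equiv m\eta$, which contradicts $u+v\equiv-l\eta$.

Conversely, let $\kappa(u+l\eta)=0$ with $0<l<n$, and put $s=-u-l\eta$. For all $(u,\nu)\in\bbC\times\bbC^4$, the entries of (\ref{dress}) act on $\Theta_n$. The existence of a common invariant subspace of dimension $l$ is a closed condition on $(u,\nu)$. It is therefore enough to find such a subspace on a dense subset of the hypersurface $\kappa(u+l\eta)=0$.

This hypersurface contains no hyperplane $u=\mathrm{const}$, so we may assume that $s$ is not a half-period. Then $K(s)$ is singular, so it is a multiple of $\vp(p)\vp^*(q)$ for some $p,q$. We may also assume that $p$ is generic. By (\ref{P}) with $t=s$, the function $P$ vanishes at $\frac{n-l-1}2\eta\pm p$.

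Consider the string of $n-l$ points
\[
p-\tfrac{n-l-1}2\eta,\quad p-\tfrac{n-l-3}2\eta,\quad\dots,\quad p+\tfrac{n-l-1}2\eta .
\]
Every $X^+(z)$ vanishes at its last point, and every $X^+(-z)$ vanishes at its first point. So the functions in $\Theta_n$ that vanish on the string form an invariant subspace of dimension $l$.

It remains to count the exceptions. In family (a), $\kappa(u+l\eta)$ is a quasi-periodic meromorphic function of $u$. It has a pole at every $\omega_\mu$ with $\rho_\mu\ne0$, so it has finitely many zeros modulo $\Lambda$. In family (b) it is a polynomial of degree two in $\nu_\mu$.

(3) Let $V_n(u,\nu)$ be irreducible of type (a), and let $u'\equiv u$ or $u'\equiv-v$. By Lemma \ref{theta}, $\dim\ker L(-u')>n$. Proposition \ref{key} then gives the isomorphism.

Conversely, the divisor of $\det L/F^n$ is an invariant of the module. By (\ref{div}), its positive part is $[-u]+[v]$ for type (a) and $[-u]$ for type (b). This determines the family and, for type (a), the pair $\{u,-v\}$ modulo $\Lambda$. Within a family of type (b), the uniqueness in Proposition \ref{key} determines $\nu_\mu$. \hfill$\Box$

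\subsection{The spectrum of the Hamiltonian}

By Theorem \ref{main}, on every finite-dimensional irreducible module the equation $S_0f=Ef$ is a three-term equation for $f\in\Theta_n$:
\begin{equation}\label{schr}
S_0^+(z)f(z+\eta)+S_0^0(z)f(z)+S_0^+(-z)f(z-\eta)=Ef(z).
\end{equation}
The coefficients are obtained by taking the trace of (\ref{dress}) and using (\ref{add}):
\begin{gather*}
S_0^+(z)=-\frac{P(z)\,\theta(2z+u+\eta)}{2d_0\,\theta(2z)\theta(2z+\eta)},\\
d_0\theta(t-\eta)S_0^0(z)=\frac{\theta(u)}2\sum_\pm\frac{\theta(t\pm2z)}{\theta(2z)\theta(2z\pm\eta)}\sum_\mu\frac{e_\mu\nu_\mu\vt_\mu(v)\vt_\mu(\eta-t\pm2z)}{\vt_\mu(t)}-\frac{\chi_0(t)}{\theta(t)} .
\end{gather*}
In the second formula the signs are correlated, so that $\theta(t\pm2z)$ and $\theta(2z\pm\eta)$ are single factors. The point $t$ is generic and otherwise arbitrary. This is an operator of van Diejen type.

\begin{tve}
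Every eigenvector of $S_0$ in $V_n(u,\nu)$ is a multiple of a product $f(z)=\prod_{l=1}^{n-1}\theta(z\pm x_l)$. Suppose that the $2n-2$ points $\pm x_l$ are distinct modulo $\Lambda$ and that $2x_l\not\equiv\pm\eta$. Then $f$ is an eigenvector if and only if
\begin{equation}\label{bethe}
S_0^+(x_l)f(x_l+\eta)+S_0^+(-x_l)f(x_l-\eta)=0,\qquad l=1,\dots,n-1 .
\end{equation}
The energy is then given by (\ref{schr}) at any generic point $z$.
\end{tve}

{\it Proof.} Every non-zero element of $\Theta_n$ factorises in this way. The function $S_0f$ lies in $\Theta_n$, so it is a multiple of $f$ exactly when it vanishes at all $x_l$. This is (\ref{bethe}). \hfill$\Box$

\medskip
{\it Remark 2.} The levels do depend on the quantisation parameters, as anticipated in \cite{MS}. For example, let $k_\a=0$. Put $S_0=\operatorname{diag}(E_1,E_2,E_3)$ and $S_\g=q_\g(e_{\b\a}-e_{\a\b})$, where $e_{\a\b}$ are matrix units and $q_\g\ne0$. Then (\ref{rel}) reduces to
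\[
E_\a-E_\b=-h(j_\a-j_\b)\frac{q_\a q_\b}{q_\g},\qquad
E_\a=\frac{s+2h^2j_\a\bigl(A+B(j_\b+j_\g)\bigr)}{J_\b+J_\g-J_\a},
\]
where $s$ is free. As $s\to\infty$, the ratio $(E_1-E_2)/(E_2-E_3)$ tends to
\[
\frac{(J_1-J_2)(J_1+J_2-J_3)}{(J_2-J_3)(J_2+J_3-J_1)} .
\]
This limit varies with $C$ and $D$, although the equations of motion do not.

\subsection{Comparison with earlier results}

\subsubsection{The Sklyanin algebra}
The classification for $\rho=0$ is due to Smith and Staniszkis \cite{SSt}. Covering an irreducible module by a module with two linear relations, as in (\ref{M}), is modelled on the line modules of \cite{LS,SSt}. In the homogeneous case, non-trivial irreducible modules of each dimension form four families, each obtained from one module by rescaling the generators. The curve (a) has no counterpart there. The derivation of (\ref{bethe}) is standard; for Sklyanin's operators it appears in \cite{Sp}.

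\subsubsection{The algebras of Levin--Olshanetsky--Zotov and Mostovskii--Zotov}
As an abstract algebra, the algebra of \cite{LOZ} is the case $C=1$, $A=B=D=0$, $j_\a=(J_\a-1)/h^2$ of (\ref{rel}). It has $\rho_0=0$ and was derived in \cite{LOZ} from the reflection equation. Theorem \ref{RE} extends that derivation by allowing a fourth pole, and Theorem \ref{main} classifies the irreducible modules of this algebra too.

The operators of Proposition \ref{real} have the same shape as those in \cite[eq.~(1.21)]{MZ}, and we claim no novelty for that shape. The link between van Diejen operators and products of two Sklyanin generators goes back to \cite{RR}. What Section 2 adds is the identification with (\ref{rel}) for all parameters satisfying (\ref{ass}), and the control of characters in Lemma \ref{char}. To our knowledge, neither \cite{MZ} nor earlier work classifies the irreducible modules for any $\rho\neq0$.

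\subsubsection{Filtered deformations}
The algebras $U_F$ are filtered deformations of the elliptic algebra $\cB$. Rains \cite{Ra} constructs such deformations from noncommutative del Pezzo surfaces, and conjectures that this construction is exhaustive. His theory of sheaves on these surfaces \cite{Ra2} leads one to expect that finite-dimensional modules correspond to $(-2)$-curves. This agrees with our result, in which a module of dimension $n$ requires two zeros of $G$ differing by $n\eta$. Our proofs do not use that theory. The equality $\operatorname{gr}U=\cS$ could also be approached through the cubic computation of \cite{MS} and the criterion of \cite{BG}.

\section{Conclusion and Discussion}

For $\eta$ of infinite order we have found all finite-dimensional irreducible representations of the five-parameter quantum Zhukovsky--Volterra top. On each of them the Hamiltonian is the explicit difference operator (\ref{schr}). The algebra itself is a reflection equation algebra and a flat deformation of the Sklyanin algebra.

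Three questions remain open. We have not treated torsion points $\eta$, where Lemma \ref{excess} and the rule for extreme indices no longer give a classification. We have not determined the countable set of $h$ for which the ordered monomials fail to be a basis. Finally, for real parameters and $h=-i\hbar$, it remains to decide which of the modules $V_n(u,\nu)$ carry a positive scalar product making all $S_\mu$ self-adjoint.

\begin{thebibliography}{99}

\bibitem{MS} A. Mikhailov, T. Skrypnyk, Zhukovsky-Volterra top and quantisation ideals, arXiv:2405.16532.

\bibitem{Mi} A. V. Mikhailov, Quantisation ideals of nonabelian integrable systems, arXiv:2009.01838.

\bibitem{MZ} A. Mostovskii, A. Zotov, Representations of Sklyanin-type algebras, the elliptic modular triple and the one-body quantum Ruijsenaars-van Diejen model, arXiv:2611.39174.

\bibitem{Sk82} E. K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation, Funct. Anal. Appl. 16 (1982) 263--270.

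\bibitem{Sk83} E. K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras, Funct. Anal. Appl. 17 (1983) 273--284.

\bibitem{SSt} S. P. Smith, J. M. Staniszkis, Irreducible representations of the 4-dimensional Sklyanin algebra at points of infinite order, J. Algebra 160 (1993) 57--86.

\bibitem{KZ} I. Krichever, A. Zabrodin, Spin generalization of the Ruijsenaars-Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra, arXiv:hep-th/9505039.

\bibitem{CDS} D. Chicherin, S. E. Derkachov, V. P. Spiridonov, New elliptic solutions of the Yang-Baxter equation, arXiv:1412.3383.

\bibitem{SS} S. P. Smith, J. T. Stafford, Regularity of the four dimensional Sklyanin algebra, Compositio Math. 83 (1992) 259--289.

\bibitem{Mu} D. Mumford, Varieties defined by quadratic equations, in: Questions on Algebraic Varieties, Cremonese, Rome, 1970, 29--100.

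\bibitem{IK} T. Inami, H. Konno, Integrable XYZ spin chain with boundaries, J. Phys. A 27 (1994) L913--L918.

\bibitem{dVG} H. J. de Vega, A. Gonz\'alez-Ruiz, Boundary K-matrices for the XYZ, XXZ and XXX spin chains, J. Phys. A 27 (1994) 6129--6137.

\bibitem{Sk88} E. K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A 21 (1988) 2375--2389.

\bibitem{LS} T. Levasseur, S. P. Smith, Modules over the 4-dimensional Sklyanin algebra, Bull. Soc. Math. France 121 (1993) 35--90.

\bibitem{Sp} V. P. Spiridonov, Continuous biorthogonality of the elliptic hypergeometric function, arXiv:0801.4137.

\bibitem{LOZ} A. Levin, M. Olshanetsky, A. Zotov, Painlev\'e VI, rigid tops and reflection equation, arXiv:math/0508058.

\bibitem{RR} E. Rains, S. Ruijsenaars, Difference operators of Sklyanin and van Diejen type, arXiv:1203.0042.

\bibitem{Ra} E. M. Rains, Filtered deformations of elliptic algebras, arXiv:2107.13540.

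\bibitem{Ra2} E. M. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\bibitem{BG} A. Braverman, D. Gaitsgory, Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type, J. Algebra 181 (1996) 315--328.

\end{thebibliography}
\end{document}
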